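\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
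\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Primitive tuples for $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kottwitz and Wake attached to every truncated $p$-divisible group a finite locally free scheme of primitive elements. We show that their theorem extends to linearly independent $r$-tuples if and only if $r\le 2$, or $r=3$ and $p=2$. For every other $r$ up to the height, it fails as soon as the dimension and the codimension are both at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far the theory of primitive elements of Kottwitz and Wake \cite{KW} extends from single points to tuples of points. They showed that the points of exact order $p^n$ in a $p$-divisible group make sense over any base and form a finite locally free scheme. They proposed this as a first step toward full level structures. We prove that, for general $p$-divisible groups, exactly one more step can be taken when $p$ is odd, and exactly two more when $p=2$.

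\subsection{The problem of primitive tuples}\label{sub.problem}
Let $G$ be a truncated $p$-divisible group of level $1$ over a scheme $S$. We say that $G$ has \emph{type $(h,d)$} if it has height $h$ and its fibers in characteristic $p$ have dimension $d$. We say that \emph{primitive $r$-tuples exist in type $(h,d)$} if one can attach to every such $G/S$ a closed subscheme $G^{(r)}\subset G^r$ so that
\begin{itemize}
\item $G^{(r)}$ is finite locally free over $S$,
\item over $S[1/p]$ it is the scheme of $\F_p$-linearly independent $r$-tuples, and
\item its formation is compatible with isomorphisms and base change.
\end{itemize}
Such a rule is unique if it exists (see subsection \ref{sub.stack}).

Higher levels bring nothing new. Let $\cG$ be a $p$-divisible group and $\Gamma$ a finite abelian $p$-group of rank $r$. Restriction to $\Gamma[p]$ is a finite locally free surjection $\uHom(\Gamma,\cG)\to\cG[p]^r$. The inverse image of $\cG[p]^{(r)}$ is then a finite locally free model for the scheme of injections $\Gamma\to\cG$. The same construction applies to a truncated group of level $n$ when $p^n\Gamma=0$.

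\subsection{Previous results}
The main theorem of \cite{KW} is the case $r=1$, in all types. For $d=1$, Drinfeld's level structures \cite{D,KM} provide primitive $r$-tuples for all $r$. For $d=0$ and $d=h$ existence is automatic.

For $d\ge2$ and $r\ge2$, the definition proposed by Katz and Mazur is not flat \cite{CN}. Wake \cite{W} found equations for a flat scheme of pairs in $\mu_p\times\mu_p$. Guan \cite{G} extended this to $G_1\times G_1$, with $G_1$ any group of order $p$, and indicated a construction for pairs in $G_1^3$. Using an example of Kottwitz and Wake, he also showed that there is no such theory for all finite flat group schemes, already for $r=2$. He left open the case of truncated $p$-divisible groups.

\subsection{Summary}
Put $r_p=2$ for odd $p$, and $r_2=3$.

\begin{theorem}\label{thm.main}\leavevmode
\begin{enumerate}
\item If $r\le r_p$, then primitive $r$-tuples exist in every type $(h,d)$.
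\item If $r_p<r\le h$ and $2\le d\le h-2$, then they do not exist in type $(h,d)$. In fact there is a $p$-divisible group of this type, over a $2$-dimensional regular local ring of mixed characteristic, for which the closure of the scheme of independent $r$-tuples of $p$-torsion points is not flat.
\end{enumerate}
In particular, primitive $r$-tuples exist in all types if and only if $r\le r_p$.
\end{theorem}

Together with the known cases $d\in\{0,1,h\}$, this settles the problem for each $(p,h,d,r)$ with $r\le h$, except when $d=h-1$ and $r>r_p$. We have not been able to decide that case.

For pairs we prove more. Theorem \ref{thm.pairs} is a necessary and sufficient condition for flatness that applies to all finite flat group schemes killed by $p$. Proposition \ref{prop.eq} gives equations for $G^{(2)}$ that remain valid in characteristic $p$.

The method starts from the idea of \cite{KW}, where the primitive elements are cut out by the annihilator of the ideal of the identity section. We replace the identity section by the union of the ``hyperplanes'' in $G^r$, and study whether this union is flat.

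\subsection{Applications to Shimura varieties}
Let $\mathfrak X$ be an integral model of a Shimura variety, flat over $\Z_{(p)}$ and carrying an abelian scheme $\mathcal A$. Let $\mathfrak X(\Gamma)$ be the closure in $\uHom(\Gamma,\mathcal A)$ of the scheme of injections $\Gamma\to\mathcal A$ over the generic fiber. No condition is placed on the Weil pairing.

\begin{corollary}\label{cor.siegel}
Let $\Gamma$ be a finite abelian $p$-group of rank $r$. If $r\le r_p$, then $\mathfrak X(\Gamma)$ is finite and flat over $\mathfrak X$. If $\mathfrak X$ is a Siegel moduli scheme of genus $g\ge2$ and level prime to $p$, and $r_p<r\le 2g$, then $\mathfrak X(\Gamma)$ is not flat over $\mathfrak X$.
\end{corollary}

\section{Haar measures and the hyperplanes in $G^r$}

In this section $R$ is a Noetherian ring without $p$-torsion, and $G=\Spec(A)$ is a finite locally free commutative group scheme over $R$, killed by $p$. We write $I$ for its augmentation ideal and put $A_r=A^{\otimes r}$.

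\subsection{Review of Haar measures}
We use the following results of Raynaud \cite{R}, reviewed in \cite[\S2]{KW}.
\begin{itemize}
\item Locally on $\Spec(R)$ there is a linear form $\mu:A\to R$, a \emph{Haar measure}, for which the pairing $(f,g)\mapsto\mu(fg)$ is perfect. The orthogonal complement of an ideal is then its annihilator.
\item The ideal $J_G=\Ann(I)$ is a direct summand of $A$ of rank $1$. Its formation commutes with base change and with products.
\end{itemize}
We denote by $\fd(G)\subset R$ the image of $J_G$ under evaluation at the identity. For instance $\fd(\mu_p)=(p)$.

\subsection{A criterion for flatness}
Put $V=\F_p^r$, so that $G^r=\uHom(V,G)$. Each line $L\subset V$ defines a \emph{hyperplane} $H_L=\uHom(V/L,G)$. Define $K_r$ and $Q_r$ by the exact sequence
\[
0\to K_r\to A_r\to\bigoplus_L\cO(H_L)\to Q_r\to0,
\]
and put $G^{(r)}=\Spec(A_r/\Ann K_r)$. After inverting $p$, the group $G$ is \'etale and the hyperplanes are open and closed. Hence $G^{(r)}$ is the schematic closure of the scheme of independent $r$-tuples over $R[1/p]$. Its formation commutes with flat base change. When it is flat, its formation commutes with base change to any ring without $p$-torsion.

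The next lemma is a relative form of linkage, in the sense of \cite{PS}.

\begin{lemma}\label{lem.link}
The following are equivalent: $G^{(r)}$ is flat over $R$; the $R$-module $K_r$ is a direct summand of $A_r$; the $R$-module $Q_r$ has projective dimension at most $1$.
\end{lemma}

\begin{proof}
The ideals $K_r$ and $\Ann K_r$ are the intersections of $A_r$ with complementary direct factors of $A_r[1/p]$. So each is the orthogonal complement of the other, and one is a direct summand if and only if the other is. The last two conditions both say that $A_r/K_r$ is projective.
\end{proof}

\begin{lemma}\label{lem.conn}
Suppose that $R$ is complete local with algebraically closed residue field. Then $G^{(r)}$ is flat if and only if $(G^0)^{(s)}$ is flat whenever $s$ is the dimension of the kernel of a homomorphism $V\to G/G^0$.
\end{lemma}

\begin{proof}
The components of $G^r$ are indexed by the homomorphisms $V\to G/G^0$. Consider one with kernel $V'$. Restriction to $V'$ is a faithfully flat map from this component to $\uHom(V',G^0)$, and a point is injective if and only if its restriction is. Closure commutes with flat pullback.
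\end{proof}

\subsection{Isolated functions}
Use coordinates $x_0,\dots,x_n$ on $G^{n+1}$. We call $f\in A_n$ \emph{isolated} if it is the restriction to the hyperplane $x_0=0$ of a function on $G^{n+1}$ that vanishes on all the other hyperplanes. Equivalently, the class of $(f,0,\dots,0)$ in $Q_{n+1}$ is zero. The isolated functions form an ideal. They remain isolated after any base change, and after pullback along any homomorphism $G'\to G$.

\begin{lemma}\label{lem.isol}
If $G$ has order $p^n$, then every isolated $f\in A_n$ lies in $\fd(G)A_n$.
\end{lemma}

\begin{proof}
Over $R[1/p]$ the hyperplanes cover $G^{n+1}$. So an extension of $f$ as above is killed by the ideal of $x_0=0$, and therefore lies in $J_G\otimes A_n$.
\end{proof}

\subsection{Passage to an arbitrary base}\label{sub.stack}
Truncated $p$-divisible groups of level $1$ and type $(h,d)$ form an algebraic stack, smooth and of finite type over $\Z$. Over a complete Noetherian local ring with perfect residue field, each of them is the $p$-torsion of a $p$-divisible group. For these facts see \cite[Th\'eor\`eme 4.4]{I} and \cite[\S1.3]{L}. It is also standard that the ordinary locus is dense in the special fiber of the stack; see for instance \cite{We}.

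On a smooth chart, a rule as in subsection \ref{sub.problem} must give the closure $G^{(r)}$. This proves uniqueness. Conversely the closure descends from the chart to the stack, since it commutes with flat base change. If it is flat, then pulling it back defines the rule over every base. Flatness can be checked over the completed strict local rings at closed points of characteristic $p$. By Lemma \ref{lem.conn}, primitive $r$-tuples therefore exist in type $(h,d)$ provided that $G^{(s)}$ is flat for all $s\le r$ in the following situation:
\begin{itemize}
\item[($\star$)] $R$ is a power series ring over $W(\overline\F_p)$, and $G=\cG[p]$ for a $p$-divisible formal group $\cG$ of dimension $d$ and height at most $h$. Moreover $G$ is ordinary at the generic point of $\Spec(R/p)$.
\end{itemize}
Here $A=R[[x_1,\dots,x_d]]/(\phi_1,\dots,\phi_d)$, where $\phi=[p]$ is a regular sequence.

\begin{example}
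If $d=0$ or $d=h$, then $G$ is obtained by flat base change from $\Z_p$, over which every closure is flat. If $d=1$, one argues by induction, following Drinfeld. Over $G^{(s)}$ the polynomial $\prod_{v\in\F_p^s}(T-x(v))$ divides the Weierstrass polynomial of $\phi(T)$, since it does so after inverting $p$. The monic quotient defines $G^{(s+1)}$.
\end{example}

\section{Primitive pairs}

Fix a set $P\subset\Z^2$ of representatives for $\mathbb P^1(\F_p)$. The hyperplanes in $G^2$ are the images of the maps $x\mapsto(ax,bx)$ with $(a,b)\in P$. By Vandermonde's determinant, evaluation of binary forms of degree $n$ on $P$ has as its image a direct summand of $\Z_p^P$ of rank $\min(n+1,p+1)$.

\subsection{Flatness}

\begin{theorem}\label{thm.pairs}
Let $R$ and $G$ be as at the beginning of Section 2. Then $G^{(2)}$ is flat if and only if $I/I^p$ has projective dimension at most $1$ over $R$.
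\end{theorem}

\begin{proof}
Both conditions hold where $p$ is invertible, and both can be checked after faithfully flat base change. By Lemma \ref{lem.conn} and the flatness of $G^{(1)}$, we may assume that $R$ is complete local of residue characteristic $p$ and that $G$ is connected.

Let $\mathfrak I$ be the augmentation ideal of $A_2$, and let $T$ be the cokernel of the restriction map $\mathfrak I\to I^{\oplus P}$. Its kernel is $K_2$. So $G^{(2)}$ is flat if and only if $T$ has projective dimension at most $1$.

Multiplication by $a$ on $G$ acts on $I^n/I^{n+1}$ by $a^n$. Taking $a=p$ and $n=1$ shows that $pI\subset I^2$. The map $\mathfrak I^n/\mathfrak I^{n+1}\to(I^n/I^{n+1})^{\oplus P}$ sends $f\otimes g$, with $f\in I^i$ and $g\in I^{n-i}$, to $(a^ib^{n-i}fg)_{(a,b)}$. Hence it is surjective for $n\ge p$, and its cokernel is $(I^n/I^{n+1})^{\oplus(p-n)}$ for $1\le n<p$. As $I$ is topologically nilpotent, $T$ is the cokernel of $\mathfrak I/\mathfrak I^p\to(I/I^p)^{\oplus P}$.

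This last map is $\F_p^\times$-equivariant, and $\F_p^\times$ acts on the graded pieces of degrees $1,\dots,p-1$ by distinct characters. So the filtrations split compatibly, and
\begin{equation}\label{eq.T}
I/I^p\cong\bigoplus_{n=1}^{p-1}I^n/I^{n+1},\qquad
T\cong\bigoplus_{n=1}^{p-1}(I^n/I^{n+1})^{\oplus(p-n)}.
\end{equation}
The theorem follows.
\end{proof}

A commutative formal group over a local $\Z_{(p)}$-algebra has coordinates, given by the truncated logarithm, in which the group law is additive modulo degree $p$. In these coordinates $\phi_i\equiv px_i$ modulo $(x)^p$. So in situation ($\star$) the module $I/I^p$ is free over $R/p$. This proves Theorem \ref{thm.main}(1) for $r\le2$.

\begin{example}
Let $G_1$ be an Oort--Tate group with equation $x^p=ax$, and let $G=G_1^m$. Then $I/I^p$ is free over $R/a$, and $a$ divides $p$. So $G^{(2)}$ is flat for every $m$. The cases $m=2,3$ are those considered in \cite{G}.
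\end{example}

\begin{remark}
In the setting of the proof, let $\mathfrak n\subset A_2$ be the ideal expressing that all the nontrivial combinations $ax+by$ lie in $G^{(1)}$. These are the ``column conditions'' of \cite{W,KW}. The Haar pairing identifies $\Ann K_2$ with the dual of $A_2/K_2$, and $\mathfrak n$ with the dual of $R\oplus I^{\oplus P}$. Thus $(\Ann K_2)/\mathfrak n\cong\Ext^1_R(T,R)$, which is killed by $p$. It follows that $G^{(2)}$ is cut out by $\{f:pf\in\mathfrak n\}$. The module $\Ext^1_R(T,R)$ is the substitute, for general $G$, for Wake's ``row conditions.'' For $\mu_p^2$ over $\Z_p$, \eqref{eq.T} shows that it has length $\binom{p+2}{3}-p$, in agreement with the dimension formulas of \cite{W}.
\end{remark}

\subsection{Equations in characteristic $p$}
In this subsection $R$ is any complete Noetherian local ring with algebraically closed residue field of characteristic $p$, and $p$-torsion is allowed. Let $G=\cG[p]$ for a $p$-divisible formal group $\cG$ over $R$, with coordinates as above. Put $\fa=(\phi_1,\dots,\phi_d)$ and
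\begin{align*}
\fa^+&=\Bigl\{\sum g_i\phi_i:\ \sum g_ix_i\in(x)^p\Bigr\},\\
K^+&=\bigl\{f\in R[[x,y]]:\ f([a]x,[b]x)\in\fa^+\text{ for all }(a,b)\in P\bigr\}.
\end{align*}

\begin{proposition}\label{prop.eq}
The subscheme $G^{(2)}\subset G^2$ is cut out by the annihilator of $K^+A_2$.
\end{proposition}

\begin{proof}
The sequence $\phi$ is regular and $\phi_ix_j-\phi_jx_i\in(x)^p$. Hence $\sum g_i\phi_i\mapsto\sum g_ix_i$ identifies $\fa/\fa^+$ with $(x)/(x)^p$. So $R[[x]]/\fa^+$ is finite free, compatibly with base change. Also $\fa^+\subset(x)^p$. By Vandermonde's determinant, the restriction map $R[[x,y]]\to R[[x]]^{\oplus P}$ has free cokernel, and its image contains $((x)^p)^{\oplus P}$. It follows that the formation of $K^+$ commutes with completed base change.

Now lift $\cG$ and its coordinates to a power series ring over the Witt vectors. There $K_2$ is a direct summand, so its annihilator commutes with base change. It thus suffices to show that $K^+A_2=K_2$ when $R$ has no $p$-torsion.

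One inclusion is clear. For the other, let $f$ lift an element of $K_2$. Its restrictions lie in $\fa\subset p(x)+(x)^p$. Because the cokernel above is free, there are $g_i,g_i'$ such that the restrictions of $f-p\sum(g_ix_i+g_i'y_i)$ lie in $(x)^p$. Then those of $f-\sum(g_i\phi_i(x)+g_i'\phi_i(y))$ lie in $\fa\cap(x)^p=\fa^+$.
\end{proof}

\section{Primitive triples when $p=2$}

In this section $p=2$, and we show that $G^{(3)}$ is flat in situation ($\star$). This will complete the proof of Theorem \ref{thm.main}(1).

Write $K=K_2$, which we now know to be a direct summand of $A_2$. The seven hyperplanes in $G^3$ are
\[
x=0,\quad y=0,\quad x=y,\quad z=0,\quad z=x,\quad z=y,\quad z=x+_\cG y.
\]
The ideal of the first four is the direct summand $K\otimes I$ of $A_3$. Restriction to the last three is a map $K\otimes I\to K^{\oplus3}$ with kernel $K_3$. Let $M$ be its cokernel. By Lemma \ref{lem.link}, it is enough to prove that \emph{$M$ has flat dimension at most $1$}. We do this by filtering a presentation of $M$ so that the graded pieces are defined over $\Z_2$.

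\subsection{A filtered complex}
Let $\bA=R[[x]]\otimes\bigwedge(e_1,\dots,e_d)$, with $\dd e_i=\phi_i$, be the Koszul resolution of $A$. Subscripts on complexes will denote homological degree. Give each $x_i$ and $e_i$ \emph{weight} $1$, and let $F^n$ be the part of weight at least $n$. Put
\[
\bI=F^1\bA,\qquad \bw=F^1\bA/F^2\bA=[R^d\xrightarrow{2}R^d],\qquad \bN=\bI\otimes\bw .
\]
Then $\bI$, $\bw$, $F^2\bA$ and $\bN$ are flat resolutions of $I$, $I/I^2$, $I^2$ and $I\otimes(I/I^2)$ respectively.

Write the variables of $\bA\hat\otimes\bA$ as $(x,e)$ and $(y,e')$. Let $\bK$ be the ideal of elements that vanish on each of the three loci
\[
(x,e)=0,\qquad (y,e')=0,\qquad (x,e)=(y,e').
\]
It is the kernel of the multiplication map $\bI\hat\otimes\bI\twoheadrightarrow F^2\bA$, so it resolves $K$.

The conormal complex of each of these loci is isomorphic to $\bA\otimes\bw$. This is clear for the first two. For the third, note that $[2]$ doubles invariant differentials, so the Jacobian matrix of $\phi$ is $2B(x)$ with $B(0)=1$. We use the isomorphism given by $y-x\mapsto1\otimes x$ and $e'-e\mapsto B\otimes e$. Taking first-order terms along the three loci gives filtered chain maps $\partial_1,\partial_2,\partial_3:\bK\to\bN$. Writing $\bK^3$ and $\bN^6$ for direct sums, define $\rho:\bK^3\to\bN^6$ by
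\[
\rho(k_1,k_2,k_3)=\bigl(\partial_1k_1,\ \partial_2k_2,\ \partial_3k_3,\ \partial_1(k_2-k_3),\ \partial_2(k_3-k_1),\ \partial_3(k_1-k_2)\bigr).
\]

Put $\bP=\bK_0\hat\otimes\bI_0\subset R[[x,y,z]]$. For each nonconstant monomial $g$ in $z$, choose a factorization $g=z_ig'$. Define continuous maps $\alpha:\bP\to\bK_0^3$ and $\beta:\bP\to\bN_1^6$ by
\begin{align*}
\alpha(k\otimes g)&=\bigl(kg(x),\ kg(y),\ kg(x+_\cG y)\bigr),\\
\beta(k\otimes g)&=\bigl(0,\ 0,\ e_i\,g'(\phi)\,\partial_3k,\ 0,\ 0,\ 0\bigr).
\end{align*}
Then $\rho\alpha=\dd\beta$, and $M=\bK_0^3/(\alpha\bP+\dd\bK_1^3)$. We obtain a complete filtered complex $D$ in degrees $0,1,2$:
\begin{gather*}
\bP\oplus\bK_1^3\oplus\bN_2^6\longrightarrow\bK_0^3\oplus\bN_1^6\longrightarrow\bN_0^6,\\
(f,k,\nu)\mapsto(\alpha f+\dd k,\ \beta f+\rho k+\dd\nu),\qquad (k,\nu)\mapsto\rho k-\dd\nu.
\end{gather*}
Let $C$ be the cokernel of $D^0\to D^1$. Since $H_1(\bN)=0$, there is an exact sequence
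\[
0\to\bN_1^6/\dd\bN_2^6\to C\to M\to0.
\]
Its first term is flat, because $I\otimes(I/I^2)$ is free over $R/2$. So it is enough to prove that $C$ has flat dimension at most $1$.

\subsection{The graded pieces}
Put $D(n)=\gr^nD$. This is zero for $n<2$. It is obtained by base change from a complex of finite free $\Z_2$-modules, given by the same formulas for the additive group law. On graded pieces $\dd=2\iota$, where $\iota$ is the Koszul differential $e\mapsto x$, $e'\mapsto y$. The differential $\iota$ is exact on each graded piece of $\bI$, $\bI\hat\otimes\bI$ and $\bN$, and hence on each graded piece of $\bK$.

Let $\epsilon_{ij}=x_iy_j-x_jy_i$, and let $\mathcal Q$ be the $R$-span of the products $\epsilon_{ij}\epsilon_{lm}$. Each $q\in\mathcal Q$ is killed by all the $\partial_i$, so $\gamma(q)=((0,0,q),0)$ is a cocycle in $F^4D^1$.

\begin{lemma}\label{lem.graded}\leavevmode
\begin{enumerate}
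\item Every cocycle in $D(2)^0$ lifts to a cocycle in $D^0$.
\item $H^1(D(n))=H^2(D(n))=0$ for $n\ge5$.
\item $H^1(D(4))$ is killed by $2$, and each of its elements is the class of $\gamma(q)$ for some $q\in\mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\bP$ has no part of weight $2$, so a cocycle in $D(2)^0$ has the form $(0,k,\nu)$. We have $k=\iota k'$ with $k'\in\gr^2\bK_2^3$. Then $\iota(\rho k'+2\nu)=0$, and so $\rho k'=-2\nu$. In weight $2$ each $\partial_i$ is, up to a switch of the factors, the split inclusion $\gr^2\bK\subset\bw\otimes\bw$. Hence $k'=2k''$, and the cocycle $(0,\dd k'',-\rho k'')$ of $D$ is a lift. This proves (1).

For the rest we may work over $\Z_2$. Steps 1--3 take place in the associated graded objects modulo $2$.

\smallskip
{\bf Step 1.} In $\F_2[x,y]$ consider the ideals $X=(x)$, $Y=(y)$, $Z=(x+y)$ and $\cD=(\epsilon_{ij})$. We claim that, for $a,b,c\in\{1,2\}$,
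\begin{equation}\label{eq.XYZ}
X^a\cap Y^b\cap Z^c=X^aY^bZ^c+\cD X^{a-1}Y^{b-1}Z^{c-1}+\cD^2.
\end{equation}
The right side is contained in the left. For the converse we use that the ideal $\cD$ of maximal minors is prime, and that $\cD^2$ equals its second symbolic power \cite[\S9]{BV}.

The substitution $x_i=t_i\xi$, $y_i=t_i\eta$ identifies $\F_2[x,y]/\cD$ with $\bigoplus_n\F_2[t]_n\otimes\F_2[\xi,\eta]_n$. A homogeneous element $g$ of the left side maps to a multiple of $\xi^a\eta^b(\xi+\eta)^c$. Subtracting an element of $X^aY^bZ^c$, we may assume that $g\in\cD$.

Next substitute $x_i=t_i\xi+s_i\xi'$, $y_i=t_i\eta+s_i\eta'$ and take the term linear in $s$. This identifies $\cD/\cD^2$ with $(\xi\eta'+\eta\xi')\bigoplus_nT_n\otimes\F_2[\xi,\eta]_n$, where $T_n=\sum_{i,j}(t_is_j+t_js_i)\F_2[t]_n$. The image of $g$ is divisible by $\xi^{a-1}\eta^{b-1}(\xi+\eta)^{c-1}$. So it is also the image of an element of $\cD X^{a-1}Y^{b-1}Z^{c-1}$, which proves \eqref{eq.XYZ}.

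\smallskip
{\bf Step 2.} \emph{The kernel of $\rho$ on $\bK_0^3$ is the image of $\alpha$.} We have $\rho\alpha=0$ modulo $2$. Write $\cK=X\cap Y\cap Z$, and suppose that $\rho(k_1,k_2,k_3)=0$.

By \eqref{eq.XYZ}, $k_1\in X^2\cap Y\cap Z=\cK X$. Subtracting elements $\alpha(kz_i)$, we may assume that $k_1=0$. Then $k_2\in X\cap Y^2\cap Z^2=\cK YZ$. Subtracting elements $\alpha(kz_i(z_j+x_j))$, we may assume that $k_2=0$ as well. Then $k_3\in X^2\cap Y^2\cap Z^2=\cK XYZ+\cD^2$. The elements $\alpha(kz_i(z_j+x_j)(z_l+y_l))$ account for $\cK XYZ$. For $\cD^2$ we use multiples of
\[
f_{ijlm}=\det\begin{pmatrix}x_i&y_i&z_i\\x_j&y_j&z_j\\x_lx_m&y_ly_m&z_lz_m\end{pmatrix}\in\bP,
\qquad \alpha(f_{ijlm})=(0,0,\epsilon_{ij}\epsilon_{lm}).
\]

\smallskip
{\bf Step 3.} Let $\sigma:\bN^6\to\bA$ be the sum of the six multiplication maps. \emph{Then $\rho$ is surjective in weights $n\ge5$. In weight $4$ and homological degree $1$, its image contains the kernel of $\sigma$.}

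For a variable $a$ among the $x_i,e_i$, write $a^X$ and $a^Y$ for its two copies in $\bA\otimes\bA$, and $a^Z$ for their sum. The group $\mathrm{GL}_2(\F_2)$ permutes $X,Y,Z$, and the maps $\partial_i$ correspondingly. For $n\ge5$, the element $b^Xa_1^Ya_2^Ya_3^Z\cdots a_{n-1}^Z$ is sent by $(\partial_1,\partial_2,\partial_3)$ to $(a_1\cdots a_{n-1}\otimes b,0,0)$. By symmetry $(\partial_1,\partial_2,\partial_3)$ is surjective, and hence so is $\rho$.

In weight $4$, the element $a^Xb^Yc_1^Zc_2^Z$ is sent to $(bc_1c_2\otimes a,\ ac_1c_2\otimes b,\ 0)$. These relations and their images under the symmetry show that the class of a monomial in the cokernel of $(\partial_1,\partial_2,\partial_3)$ depends only on the product of its four variables. In particular it does not depend on the summand. Now $k_1$, $k_2$, $k_3$ contribute to the summands of $\bN^6$ numbered $\{1,5,6\}$, $\{2,4,6\}$, $\{3,4,5\}$. These sets overlap, so the same holds in the cokernel of $\rho$. This proves the claim.

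\smallskip
{\bf Step 4.} By Steps 2 and 3, $H^1$ and $H^2$ of $D(n)/2$ vanish for $n\ge5$. Nakayama's lemma gives (2).

Now let $(k,\nu)$ be a cocycle in $D(4)^1$. By Step 2 and the equality $2\gr^4\bK_0=\dd\gr^4\bK_1$, we may change it by a coboundary so that $k=0$. Then $\nu=\iota\nu'$ for some $\nu'$, and $2\nu=\dd\nu'$. So $H^1(D(4))$ is killed by $2$, and therefore injects into $H^1(D(4)/2)$.

Modulo $2$, the element $\sigma\nu=\iota\sigma\nu'$ is a combination of the elements $x_lx_m(x_ie_j+x_je_i)$. Expand $f_{ijlm}$ along its last column. The term $\epsilon_{ij}z_lz_m$ is killed by $\beta$ modulo $2$. The coefficient of $z_i$ is $x_jy_ly_m-y_jx_lx_m$, and applying $\partial_3$ and then multiplying gives $x_jx_lx_m$. The coefficient of $z_j$ is similar. Thus
\[
\sigma\beta(f_{ijlm})\equiv x_lx_m(x_ie_j+x_je_i)\pmod 2.
\]
By Step 3, $\nu\equiv\beta f+\rho k'$ for some combination $f$ of the $f_{ijlm}$ and some $k'$. So $(0,\nu)$ is cohomologous modulo $2$ to $(\alpha f,0)$, which is congruent to some $\gamma(q)$. This proves (3).
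\end{proof}

\subsection{The classes of weight $4$ survive}

\begin{lemma}\label{lem.survive}
If $q\in\mathcal Q$ is not divisible by $2$ as a polynomial, then the image of $(0,0,q)$ in $M$ is nonzero.
\end{lemma}

\begin{proof}
Suppose the image is zero. Taking $x_0=z-_\cG x-_\cG y$, we see that $q$ is isolated. Pass to the completed strict henselization $R'$ of $R_{(2)}$. By ($\star$), the identity component of $G_{R'}$ is $\mu_2^d$. This gives the Lie algebra of its special fiber an $\F_2$-structure, whose rational points are the tangent vectors of the homomorphisms $\mu_2\to G_{R'}$.

The polynomial $q(x,y)$ is a quadratic form in each of $x$ and $y$, and a quadratic form that vanishes on $\F_2^d$ is zero. So $q(v_1,v_2)\neq0$ in the residue field for some rational vectors $v_1,v_2$. Let $j:\mu_2^2\to G_{R'}$ be the corresponding homomorphism.

Use coordinates $s_1,s_2,t_1,t_2$ on $\mu_2^2\times\mu_2^2$, with $s_i^2=2s_i$ and $t_i^2=2t_i$, and put $\epsilon=s_1t_2-s_2t_1$. Each $j^*x_i$ is a combination of $s_1$, $s_2$ and $s_1s_2$. We have
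\[
s_1t_1t_2-t_1s_1s_2=(s_1+t_1-2)\epsilon,
\]
and similarly with the indices exchanged. So $j^*\epsilon_{lm}$ is $\epsilon$ times a function with residue $\epsilon_{lm}(v_1,v_2)$. Hence $j^*q$ is a unit times
\[
\epsilon^2=4s_1t_2+4s_2t_1-2s_1s_2t_1t_2.
\]
This does not lie in the ideal generated by $\fd(\mu_2^2)=(4)$, contradicting Lemma \ref{lem.isol}.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lem.graded}(2) and completeness, $H^1(F^5D)=H^2(F^5D)=0$. So $H^1(D)=H^1(D/F^5)$, and there is an exact sequence
\[
0\to F^5D^2\to C\to\overline C\to0,
\]
where $\overline C$ is the cokernel of $D^0/F^5\to D^1/F^5$. The first term is flat.

We claim that $H^1(D(n))\to H^1(D/F^{n+1})$ is injective for $n\le4$. This is trivial for $n\le2$, and follows from Lemma \ref{lem.graded}(1) for $n=3$. For $n=4$, write an element of the kernel as the class of $\gamma(q)$. Then $\gamma(q)$ is a coboundary in $D$, so $q$ is divisible by $2$, by Lemma \ref{lem.survive}. Thus $\gamma(q)$ is twice a cocycle of $D(4)$, and its class is zero.

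The claim says that the graded pieces of $\overline C$ are the cokernels of the maps $D(n)^0\to D(n)^1$ for $n\le4$. These are obtained by flat base change from $\Z_2$, so they have flat dimension at most $1$. The same is then true of $\overline C$, of $C$ and of $M$. \qed

\section{Non-existence of longer primitive tuples}

In this section $p$ is any prime, and we prove Theorem \ref{thm.main}(2). Put
\[
W=W(\overline\F_p),\qquad \fo=W[\lambda]\ \text{ with }\lambda^{p^2-1}=-p,\qquad R=\fo[[u]].
\]

\subsection{Witnesses}
Let $G$ be a finite flat group over $R$, killed by $p$. A \emph{witness of length $n$} for $G$ consists of a function $f$ on $G^n$ and a homomorphism $G'\to G|_{u=0}$ over $\fo$, such that
\begin{itemize}
\item $G'$ is finite flat of order $p^n$ and killed by $p$,
\item the pullback of $f$ to $G'^n$ is not divisible by $\fd(G')$, and
\item $f$ is isolated over the discrete valuation ring $R_{(\lambda)}$.
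\end{itemize}

\begin{lemma}\label{lem.witness}
If $G$ has a witness of length $n$, then $G^{(n+1)}$ is not flat.
\end{lemma}

\begin{proof}
The class of $(f,0,\dots,0)$ in $Q_{n+1}$ vanishes at the prime $(\lambda)$. This forces $f$ to vanish on every hyperplane of $G^n$. So the class also vanishes over $R[1/p]$, where we can extend $f$ by zero. It is therefore supported at the closed point.

If $G^{(n+1)}$ were flat, then $Q_{n+1}$ would have projective dimension at most $1$, hence positive depth, and the class would be zero. Then $f$ would be isolated over $R$, and its pullback to $G'^n$ would contradict Lemma \ref{lem.isol}.
\end{proof}

\begin{lemma}\label{lem.product}
Let $\Lambda$ be $\mu_p$ or $\Z/p\Z$. If $G$ has a witness of length $n$, then $G\times\Lambda$ has witnesses of lengths $n$ and $n+1$.
\end{lemma}

\begin{proof}
For length $n$, use the same $f$ and $G'$. For length $n+1$, choose a generator $J$ of $J_\Lambda$ and a nonzero point $\pi\in\Lambda(\fo)$. On $\Lambda^{n+2}$ consider
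\[
\kappa=J(y_0)\kappa',\qquad \kappa'=J(y_1)\cdots J(y_n)\,J(y_{n+1}-\pi).
\]
In characteristic $0$ it is supported at the single point $(0,\dots,0,\pi)$. So if $\tilde f(x_0,\dots,x_n)$ vanishes on all hyperplanes but $x_0=0$, then $\tilde f\kappa$ has the same property for $G\times\Lambda$. Thus $J(0)f\kappa'$ is isolated over $R_{(\lambda)}$. Since $\kappa'$ is part of a basis of $\cO(\Lambda^{n+1})$, the pullback of $J(0)f\kappa'$ to $(G'\times\Lambda)^{n+1}$ is not divisible by $\fd(G'\times\Lambda)=J(0)\fd(G')$.
\end{proof}

\subsection{A product of two supersingular groups}
Let $\mathcal H$ be the Lubin--Tate formal group over $W$ with $[p](w)=pw+w^{p^2}$, and put $E'=\mathcal H[p]$. Its nonzero points are the $\zeta\lambda$ with $\zeta^{p^2-1}=1$, and $J_{E'}$ is generated by $J(w)=p+w^{p^2-1}$.

The special fiber of $\mathcal H$ has a universal deformation over $W[[u]]$, whose reduction has height $1$ over $\overline\F_p((u))$ \cite{LT}. We choose the parameter $u$ and a coordinate $z$ so that $u=0$ gives back $\mathcal H$ with its coordinate. Let $E$ be the $p$-torsion of this deformation, and let
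\[
G=E\times E'\quad\text{over }R.
\]
It has type $(4,2)$. On $G^{n+1}=\uHom(V,G)$, where $V$ has basis $v_0,\dots,v_n$, we write $z(v),w(v)$ for the coordinates of the image $x(v)$ of $v$. We abbreviate $z(v_i),w(v_i)$ to $z_i,w_i$.

\begin{lemma}\label{lem.k}
There is a function $k=k(w_1,w_2)$ on $E'^2$ over $W$, vanishing on all hyperplanes, with the following properties.
\begin{enumerate}
\item If $\psi\in\fo[[w_2]]$ and the coefficient of $w_2^p$ in $\psi$ is not divisible by $p$, then $k\psi$ is not divisible by $p$.
\item If $p$ is odd, then $k$ is divisible by $w(v)^p$ for every nonzero $v\in\langle v_1,v_2\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:\cO(E'^2)\to\fo$ be evaluation at a basis of $E'(\fo)$ with $w_2=\lambda$. Let $\mu$ be a Haar measure on $E'^2$. Define $k$ by requiring that $\mu(kg)$ be the coefficient of $\lambda^p$ in $\theta(g)$, with respect to the $W$-basis $1,\lambda,\dots,\lambda^{p^2-2}$ of $\fo$. Since $\theta$ kills $\Ann K_2$, we have $k\in K_2$. Modulo $p$, the value $\mu(kw_2^i)$ is $1$ for $i=p$ and $0$ otherwise. This gives (1).

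For (2), let $a$ be the product of the $w(v')$ over the nonzero $v'\in\langle v\rangle$, and $b$ the product over the $v'\in\langle v_1,v_2\rangle\setminus\langle v\rangle$. On bases $ab=\pm p$, so $abk=\pm pk$. Now $\theta(b)$ is divisible by $\lambda^{p^2-p}$, and $p^2-p>p$. Hence $\mu(kbg)\in pW$ for all $g$, that is, $bk=pk'$ with $k'\in K_2$. So $k=\pm ak'$. Here $a$ is divisible by $w(v)^{p-1}$, and $k'$ by $w(v)$.
\end{proof}

\begin{proposition}\label{prop.witness}
The group $G$ has a witness of length $3$. If $p$ is odd, it also has a witness of length $2$.
\end{proposition}

\begin{proof}
Define functions $j,\xi,\psi$ on $G^{n+1}$ as follows:
\[
\begin{array}{llll}
n=2:& j=1,& \xi=1,& \psi=z_2^p;\\[3pt]
n=3:& j=J(w_3),& \xi=z_3\prod_{a\in\F_p^\times}z(v_0+av_3),& \psi=\prod_{a\in\F_p}z(v_2+av_3)^p.
\end{array}
\]
Let $f$ be the restriction of $kj\xi\psi$ to $x_0=0$. For $n=3$, the restriction of $\xi$ is a unit times $z_3^p$.

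\smallskip
{\bf Step 1.} We choose $G'$. At $u=0$ we have $E=E'$. For $n=2$ let $G'=E'$, embedded diagonally. Then $\fd(G')=(p)$, and $f$ pulls back to $kw_2^p$. This is not divisible by $p$, by Lemma \ref{lem.k}(1).

For $n=3$, put $c=\lambda^{p-1}$. Let $E''=\Spec\fo[t]/(t^p-ct)$ be the subgroup of $E'$ generated by the point $\lambda$. Map $G'=E''\times E'$ to $G|_{u=0}$ by $(t,w)\mapsto(t+_{\mathcal H}w,\,w)$. Then $\fd(G')=(pc)$. Comparing values at points of characteristic $0$, we find that $f$ pulls back to a unit times
\[
c\,t_3\,J(w_3)\,k\,\psi_0(w_2),\qquad\text{where}\quad
\psi_0(w)=\prod_{\tau\in E''(\fo)}(w+_{\mathcal H}\tau)^p=\pm c^pw^p+\cdots.
\]
As $c^p=\lambda^{p^2-p}$ is not divisible by $p$, neither is $k\psi_0$. The function $t_3J(w_3)$ is part of a basis of $\cO(G')$. So the pullback of $f$ is not divisible by $pc$.

\smallskip
{\bf Step 2.} It remains to show that $f$ is isolated over $R_{(\lambda)}$. We may pass to the completed strict henselization. There $E^0\cong\mu_p$ and $E/E^0\cong\Z/p\Z$. On $E^0$ the function $z^p$ is divisible by $pz$.

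We extend $f$ separately on each component of $G^{n+1}$. A component corresponds to a linear form $V\to E/E^0$, with kernel $V'$, say. It meets $H_L$ only when $L\subset V'$, so we may assume that $v_0\in V'$. We must extend $f$, up to a unit, to a function vanishing on $H_L$ for every line $L\subset V'$ other than $\langle v_0\rangle$. This can be tested at geometric points of characteristic $0$. When $n=2$, read $v_3=0$ in what follows.

First suppose that $v_2+av_3\in V'$ for some $a$. Then $\psi=p\psi'$ on our component, and $kj\xi\psi'J(w_0)$ extends $f$. Where this function is nonzero, $w_1$ and $w_2$ are independent and $w_0=w_3=0$. So $x(v)=0$ implies $v\in\langle v_0,v_3\rangle$, and then $\xi\ne0$ implies $v\in\langle v_0\rangle$, as required.

\smallskip
{\bf Step 3.} In the remaining case $V'=\langle v_0,v,v_3\rangle$ for some nonzero $v\in\langle v_1,v_2\rangle$. Suppose that $p$ is odd. Write $k=k'w(v)^p$, using Lemma \ref{lem.k}(2), and put
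\[
\eta=w(v)\prod_{a\in\F_p^\times}w(v_0+av).
\]
Then $k'\eta j\xi\psi$ extends a unit multiple of $f$. Consider a point where it is nonzero and $x(a_0v_0+av+bv_3)=0$. There $w_3=0$, so $\eta\neq0$ implies $a=0$. Then $\xi\ne0$ implies $bv_3=0$, as required.

\smallskip
{\bf Step 4.} Finally suppose that $p=2$ and $n=3$, with $V'$ as in Step 3. Put $w'=w(v)$ and $\Delta=w_3-w'$. Since $w'$ divides $k$, the function $f$ is a multiple of
\begin{align*}
2z_3w'J(w_3)&=2z_3w'(w_3^3-w'^3)\\
&=(2w')(z_3w_3)\Delta^2-w'^2(2z_3)\Delta^2+3w'^2(z_3w_3)(2\Delta).
\end{align*}
Let $X,Y,Z$ be the ideals of the hyperplanes $x(v)=0$, $x(v_3)=0$, $x(v+v_3)=0$. Because $2I\subset I^2$, the formula shows that $f\in X^2Y^2Z^2$. This ideal is generated by the restrictions to $x_0=0$ of the products
\[
\prod_{v'\in V'\setminus\langle v_0\rangle}g_{v'}\bigl(x(v')\bigr),\qquad g_{v'}\in I,
\]
and these vanish on the six hyperplanes in question.
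\end{proof}

\subsection{Proofs of Theorem \ref{thm.main}(2) and Corollary \ref{cor.siegel}}
Let $2\le d\le h-2$. The group
\[
E\times E'\times\mu_p^{\,d-2}\times(\Z/p\Z)^{h-d-2}
\]
is the $p$-torsion of a $p$-divisible group of type $(h,d)$ over $R$. By Proposition \ref{prop.witness} and Lemma \ref{lem.product}, it has a witness of every length $n$ with $r_p\le n\le h-1$. Lemma \ref{lem.witness} shows that the closure of its independent $r$-tuples is not flat for $r_p<r\le h$. A rule as in subsection \ref{sub.problem} would have to give this closure, so no such rule exists. This proves Theorem \ref{thm.main}(2).

The scheme $\mathfrak X(\Gamma)$ is the inverse image of $\mathfrak X(\Gamma[p])$ under a finite flat surjection, so one is flat over $\mathfrak X$ if and only if the other is. The first assertion of Corollary \ref{cor.siegel} thus follows from Theorem \ref{thm.main}(1).

By the Serre--Tate theorem, $E$, $E'$ and $\mu_p\times\Z/p\Z$ are the $p$-torsion of elliptic curves over $R$. So for $(h,d)=(2g,g)$ the group above comes from an $R$-point of the Siegel scheme. If $\mathfrak X(\Gamma[p])$ were flat, its pullback to $R$ would be flat, and would equal the closure just considered. This proves the second assertion. \qed

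\end{document}
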